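\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{\bfseries Determinant Expressions for Arbitrary Time Evolutions of Discrete Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{\slshape Remark}[section]

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\section{Introduction}
A discrete Painlev\'e equation is a non-autonomous birational map of the plane.
Its solution after $n$ steps is a rational function of the initial values,
of degree growing like $n^2$.
This paper gives a closed expression for that function.

In the theory of Sakai \cite{S}, each equation lives on a rational surface $X$,
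obtained in most cases by blowing up eight points of $\PP$.
A Cremona isometry is an automorphism of $\mathrm{Pic}(X)$ preserving
the intersection form, the canonical class and the set of effective classes.
It determines a second way of blowing $X$ down to $\PP$, and hence a birational map.
For generic points these isometries form the affine Weyl group $W(E_8^{(1)})$.
Every translation in this group defines an elliptic difference Painlev\'e equation.

Murata \cite{M} wrote one of these equations, $dP(A_0^{(1)})$,
as an identity between determinants in which the eight points enter symmetrically.
He did the same on six degenerate surfaces.
His identity describes a single step in the direction of a root.
Factorized forms of such a step were found later \cite{NTY}, \cite{KNY},
and Joshi and Nakazono \cite{JN} worked out a next-nearest-neighbour translation.
In the autonomous case,
Alonso and Suris \cite{AS} decompose translations into geometric involutions.

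For an arbitrary element of the Weyl group,
the closest result is that of Kajiwara \textit{et al.}\ \cite{KMNOY}; see also \cite{T}.
They express the new coordinates through the equations of exceptional curves on $X$,
the lattice $\tau$ functions.
They obtain each equation as an interpolation determinant
in all the monomials of the required degree.
For the $n$-th iterate, the order of this determinant grows like $n^4$.
Determinants of order proportional to $n$ are known
for the hypergeometric solutions \cite{NTY}, \cite{R1}, \cite{N},
which require special parameters and special initial values.
For general solutions they are known
in the theory of isomonodromic \emph{differential} equations \cite{JM}, \cite{IMT}.

We prove that determinants of linear order also give the general solution
of the elliptic equation, in every direction of the $E_8$ lattice.
Each exceptional curve on $X$, of degree $d$ in one of the variables,
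is the zero set of an explicit determinant of order at most $\sqrt{8d+8}+4$,
with no extraneous factor (Theorem~\ref{thm:curve}).
The determinants have the same shape as Murata's.
Their rows are obtained by multiplying explicit $2\times2$ matrices
that depend only on the initial point and the parameters.
This gives an expression for every element of $W(E_8^{(1)})$ (Theorem~\ref{thm:map}).
For the $n$-th iterate of $dP(A_0^{(1)})$ the order is at most $4|n|+5$,
against about $4n^4$ for interpolation by monomials.
To our knowledge, no such formula was known for the general solution of this equation.
Table~\ref{tab} lists the cases covered.

\begin{table}[htbp]
\caption{Surfaces and time evolutions treated in this paper}
\begin{center}
\begin{tabular}{l|l|l}
\hline
surface & symmetry & time evolutions\\
\hline
$A_0^{(1)},\ A_0^{(1)*},\ A_0^{(1)**}$ & $E_8^{(1)}$ & all\\
$A_1^{(1)},\ A_1^{(1)*}$ & $E_7^{(1)}$ & all\\
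$A_2^{(1)},\ A_3^{(1)}$ & $E_6^{(1)},\ D_5^{(1)}$ &
a subgroup containing the equation of \cite{M}\\
\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

Several ideas come from earlier work.
The $2\times2$ matrices are modelled on the Lax equation of Yamada \cite{Y},
which is built from curves of bidegree $(3,2)$ through the eight points,
and on Rains's splitting of an elliptic shift into two involutions \cite{R2}.
That modifications of a linear problem multiply the $\tau$ function
by a determinant is the principle behind \cite{JM}, \cite{AB}, \cite{IMT}.
Constants are fixed by the trivial solution, as in \cite{M}.
Our proofs are direct and do not use isomonodromy theory.

Section~\ref{a0} states and proves the results for the $A_0^{(1)}$-surface.
Sections~\ref{a0*}--\ref{a3} carry them over to the other surfaces of \cite{M}.

\section{$A_0^{(1)}$-surface}\label{a0}
We first fix the notation.
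We use the parametrization of \cite{M}, in inhomogeneous coordinates $(f,g)$.
Throughout the paper the parameters $t,b_1,\dots,b_8$ are generic.

The point
\[
P(u)=\bigl(\wp(u+t),\,\wp(u-t)\bigr)
\]
runs over a smooth curve $C$ of bidegree $(2,2)$.
Let $s(f,g)=0$ be its equation, and put
\[
p_i=(f_i,g_i)=P(b_i)\quad(i=1,\dots,8),\qquad
\lambda=\frac12\sum_{i=1}^8b_i .
\]
Let $X$ be the blow-up of $\PP$ at the $p_i$.
We identify $C$ with its proper transform.
The group $\mathrm{Pic}(X)$ has the basis $H_0,H_1,E_1,\dots,E_8$,
where $H_0$ and $H_1$ are the classes of the lines $f=\mathrm{const}$ and $g=\mathrm{const}$.
The non-zero intersection numbers are $H_0\cdot H_1=1$ and $E_i^2=-1$.
The class of $C$ is $\delta=2H_0+2H_1-\sum E_i=-\mathcal{K}_X$.
For a class
\begin{equation}\label{eq:D}
D=d'H_0+dH_1-\sum_{i=1}^8m_iE_i,
\end{equation}
we identify $H^0(X,\mathcal{O}(D))$ with the space $\Gamma(D)$ of polynomials
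of degree at most $d'$ in $f$ and at most $d$ in $g$
that have multiplicity at least $m_i$ at each $p_i$.

Since $H^1(X,\mathcal{O}(H_0))=0$,
the space $\Gamma(H_0+\delta)$ has a basis $s,\,fs,\,R_0,\,R_1$,
where $R_0,R_1$ restrict to a basis of the sections of $H_0+\delta$ on $C$.
These are polynomials of bidegree $(3,2)$, found by solving eight linear equations.
By Abel's theorem, the two zeros $P(u),P(u')$ of such a section
satisfy $u+u'=-2t-2\lambda$.
We may therefore choose the basis so that $R_1/R_0=\wp(u+t+\lambda)$ on $C$.

For $j,k\in\mathbb{Z}$ we define
\begin{gather}
P_{i,2j}=P(b_i+2j\lambda),\qquad
P_{i,2j-1}=P(-2t-b_i-2j\lambda),\label{eq:chain}\\
z_{i,k}=\wp(b_i+t+k\lambda),\label{eq:nodes}\\
\rho_{i,k}=
\begin{cases}
f-z_{i,k}&(k\text{ even}),\\
R_1-z_{i,k}R_0&(k\text{ odd}).
\end{cases}\label{eq:rho}
\end{gather}
These data have the following two properties.
\begin{itemize}
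\item[(a)] $P_{i,0}=p_i$. As a section of $H_0$ ($k$ even) or of $H_0+\delta$ ($k$ odd),
$\rho_{i,k}$ cuts out on $C$ the divisor $P_{i,k-1}+P_{i,k}$.
\item[(b)] The $P_{i,k}$ are pairwise distinct smooth points of $C$ with finite coordinates.
\end{itemize}

Next we attach a matrix to each point $P_{i,k}=(a,b)$.
Both $\rho_{i,k}$ and $\rho_{i,k+1}$ vanish at this point.
The one with even index is $f-a$, and we call the one with odd index $R$.
Define constants $s_0,s_1,r_0,r_1$ by
\begin{equation}\label{eq:sr}
s(a,g)=(g-b)(s_1g+s_0),\qquad R(a,g)=(g-b)(r_1g+r_0),
\end{equation}
and put
\begin{equation}\label{eq:B}
B_{i,k}=
\begin{pmatrix}
\dfrac{(r_1g+r_0)\,s-(s_1g+s_0)\,R}{f-a} & s_1g+s_0\\[3mm]
r_1s-s_1R & s_1(f-a)
\end{pmatrix}.
\end{equation}
By (\ref{eq:sr}) the entries are polynomials in $f,g$.
We write $B^\dagger$ for the adjugate of a matrix $B$.

We now introduce vectors $Y_{i,k}={}^t(\xi_{i,k},\eta_{i,k})$ for all $k\in\mathbb{Z}$.
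The first two are
\begin{equation}\label{eq:init}
Y_{i,0}=\begin{pmatrix}g-g_i\\ f-f_i\end{pmatrix},\qquad
Y_{i,-1}=\begin{pmatrix}s_1\\ (s_1R-r_1s)/(f-f_i)\end{pmatrix},
\end{equation}
where $R,s_1,r_1$ are those of $P_{i,-1}$.
The others are given, for $j\ge0$, by
\begin{equation}\label{eq:rec}
\begin{aligned}
Y_{i,2j+1}&=B_{i,2j}^\dagger\, Y_{i,2j},&\qquad
Y_{i,2j+2}&=B_{i,2j+1}\,Y_{i,2j+1},\\
Y_{i,-2j-2}&=B_{i,-2j-2}\,Y_{i,-2j-1},&
Y_{i,-2j-3}&=B_{i,-2j-3}^\dagger\, Y_{i,-2j-2}.
\end{aligned}
\end{equation}

To the class (\ref{eq:D}) we associate the vector $\nu=\nu(D)\in\mathbb{Z}^8$ with
\[
\nu_i=D\cdot(2E_i-H_0)=2m_i-d,
\]
and the finite set
\[
I(\nu)=\{(i,k)\mid k\not\equiv\nu_i \bmod 2,\ \text{ and }\
0\le k<\nu_i\ \text{ or }\ \nu_i<k<0\}.
\]
When $I(\nu)$ has an odd number $2N+1$ of elements, we put
\begin{equation}\label{eq:Delta}
\Delta_\nu(f,g)=\det\bigl(
\xi,\ z\xi,\ \dots,\ z^N\xi,\ \eta,\ z\eta,\ \dots,\ z^{N-1}\eta
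\bigr).
\end{equation}
Here there is one row for each $(i,k)\in I(\nu)$,
and in that row $(z,\xi,\eta)=(z_{i,k},\xi_{i,k},\eta_{i,k})$.

An exceptional curve means an irreducible curve $D$ on $X$ with $D^2=-1$ and $D\cdot\delta=1$.

\begin{thm}\label{thm:curve}
Let $D$ be an exceptional curve, $d=D\cdot H_0$ and $\nu=\nu(D)$.
The number of elements of $I(\nu)$ is odd and at most $\sqrt{8d+8}+4$,
and $\Delta_\nu$ spans $\Gamma(D)$.
In other words, $\Delta_\nu$ is the defining polynomial of $D$.
\end{thm}

Let $w$ be a Cremona isometry.
By \cite{S}, the classes $wH_0,wH_1,wE_i$ belong to a second blow-down
$(\bar f,\bar g)\colon X\to\PP$,
and the birational map of $w$ is $(f,g)\mapsto(\bar f,\bar g)$.
Let $(\bar f_i,\bar g_i)$ be the point to which $wE_i$ is contracted.
Let $(f_\cc,g_\cc)$ be a general point of $C$, and $(\bar f_\cc,\bar g_\cc)$ its image.

These quantities are explicit.
Let $\chi$ be the linear form on $\mathrm{Pic}(X)$ with
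$\chi(H_0)=-2t$, $\chi(H_1)=2t$ and $\chi(E_i)=b_i$.
By Abel's theorem, the new coordinates can be normalized so that
\begin{equation}\label{eq:onC}
P(u)\mapsto
\Bigl(\wp\bigl(u-\tfrac12\chi(wH_0)\bigr),\ \wp\bigl(u-\tfrac12\chi(wH_1)\bigr)\Bigr),
\end{equation}
and $(\bar f_i,\bar g_i)$ is the value of the right-hand side at $u=\chi(wE_i)$.

\begin{thm}\label{thm:map}
Let $w$ be any Cremona isometry, and put
\[
F_i=\Delta_{\nu(wE_i)}\,\Delta_{\nu(wH_0-wE_i)},\qquad
G_i=\Delta_{\nu(wE_i)}\,\Delta_{\nu(wH_1-wE_i)}.
\]
For any $i\ne j$, the birational map of $w$ is given by
\begin{subequations}\label{eq:map}
\begin{align}
\frac{(\bar f-\bar f_i)(\bar f_\cc-\bar f_j)}{(\bar f-\bar f_j)(\bar f_\cc-\bar f_i)}
&=\frac{F_i(f,g)\,F_j(f_\cc,g_\cc)}{F_j(f,g)\,F_i(f_\cc,g_\cc)},\label{eq:mapf}\\
\frac{(\bar g-\bar g_i)(\bar g_\cc-\bar g_j)}{(\bar g-\bar g_j)(\bar g_\cc-\bar g_i)}
&=\frac{G_i(f,g)\,G_j(f_\cc,g_\cc)}{G_j(f,g)\,G_i(f_\cc,g_\cc)}.\label{eq:mapg}
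\end{align}
\end{subequations}
\end{thm}

The translations in $W(E_8^{(1)})$ are the maps
\[
T_\alpha(D)=D+(D\cdot\delta)\alpha
-\Bigl(D\cdot\alpha+\tfrac12(D\cdot\delta)\,\alpha^2\Bigr)\delta,
\qquad \alpha\cdot\delta=0 .
\]
Let $e_i$ be the unit vectors of $\mathbb{Z}^8$, and let $\one=(1,\dots,1)$.
The solution of $dP(A_0^{(1)})$ that stays on $C$ is
$P(q+2t^2/\lambda)$, with $q$ a constant \cite{MSY}, \cite{M}.
It is called the trivial solution.

\begin{cor}
For $w=T_\alpha$ and $\mu=\nu(\alpha)$ we have
\[
F_i=\Delta_{\mu-2e_i}\,\Delta_{\mu+2e_i},\qquad
G_i=\Delta_{\mu-2e_i}\,\Delta_{\mu-\one+2e_i},
\]
and these determinants have order at most $\sqrt{-8\alpha^2}+8$.

In particular, every solution of $dP(A_0^{(1)})$ satisfies $(\ref{eq:map})$
for every $n\in\mathbb{Z}$, with $\mu=n\one$ and
\[
(\bar f,\bar g)=\bigl(f(t+n\lambda),\,g(t+n\lambda)\bigr),\qquad
(\bar f_i,\bar g_i)=\bigl(\wp(b_i+t+n\lambda),\,\wp(t+n\lambda-b_i)\bigr).
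\]
Here $(f_\cc,g_\cc)$ and $(\bar f_\cc,\bar g_\cc)$ are the values of
a general trivial solution at $t$ and at $t+n\lambda$.
The determinants have order at most $4|n|+5$.
\end{cor}

\begin{rem}
Take $n=1$.
Then $\Delta_{2e_i}$ is a constant multiple of $f-f_i$,
and $\Delta_{\one-2e_i}$ defines the curve of bidegree $(3,1)$
through the seven points other than $p_i$.
So $G_i$ belongs to the pencil of curves of bidegree $(4,1)$
on which Murata's identity is based.
For general $n$, the curve $\Delta_{n\one-2e_i}=0$ has bidegree $(2n^2+n,\,2n^2-n)$.
Interpolation by monomials then needs a determinant of order $4n^4+3n^2+1$.
\end{rem}

We turn to the proofs.
So that they apply in the later sections, we assume only the following.
The curve $C$ is reduced, the $p_i$ are distinct smooth points of $C$ with finite coordinates,
and $\delta\cdot C'=0$ for each component $C'$.
Call a component vertical if it is a line $f=\mathrm{const}$.
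We assume that data satisfying (a) and (b) are given for each $p_i$
not on a vertical component, and that only such $i$ occur in $I(\nu)$.

Conditions (a) and (b) have three immediate consequences.
The $z_{i,k}$ with $k$ of a fixed parity are pairwise distinct.
For even $k$, the line $f=z_{i,k}$ contains no $p_l$, except $p_i$ when $k=0$.
Finally, the section $R_0$ does not vanish at any $P_{i,k}$,
since otherwise every $\rho$ of odd index would vanish there.

\begin{lem}\label{lem:deg1}
Let $\mathcal{M}$ be a line bundle of degree one on $C$,
of non-negative degree on each component.
Then $h^0(C,\mathcal{M})=1$, and a non-zero section has exactly one zero,
which is a smooth point of $C$.
\end{lem}

\begin{proof}
The curve $C$ is connected and its dualizing sheaf is trivial.
As $\mathcal{M}^{-1}$ has no section, the Riemann--Roch theorem gives $h^0(C,\mathcal{M})=1$.
A proper subcurve meets the rest of $C$ with intersection number at least two.
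If a non-zero section vanished identically on some components,
it would have at least two zeros on the union of the others,
where $\mathcal{M}$ has degree at most one.
So its zero scheme is a Cartier divisor of degree one, that is, a smooth point.
\end{proof}

The two parities of $k$ can be handled together with the notation
\[
(Z,H,h)=
\begin{cases}
(H_0,\ H_1,\ g)&(k\text{ even}),\\
(H_0+\delta,\ H_0,\ f)&(k\text{ odd}),
\end{cases}
\qquad
\varepsilon_{i,k}=
\begin{cases}
E_i&(k\ge0),\\
H_0-E_i&(k<0).
\end{cases}
\]
We also put
\[
L_{i,k}=H-\varepsilon_{i,k}+\lfloor |k|/2\rfloor\,\delta,\qquad
\zeta_{i,k}=\rho_{i,k}\,\xi_{i,k}-h\,\eta_{i,k}.
\]

\begin{lem}\label{lem:class}
We have $\xi_{i,k}\in\Gamma(L_{i,k})$ and
$\eta_{i,k},\,\zeta_{i,k}\in\Gamma(L_{i,k}+Z-H)$.
\end{lem}

\begin{proof}
For $k=0$ we have $L_{i,0}=H_1-E_i$ and $\zeta_{i,0}=-g_i(f-f_i)$, so the claim is clear.

For $k=-1$ we have $L_{i,-1}=E_i$, and $\xi_{i,-1}$ is a constant.
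On the line $f=f_i$, both $s$ and $R$ vanish at the two points $p_i$ and $P_{i,-1}$.
Hence $s_1R-r_1s$ vanishes on the whole line.
So $\eta_{i,-1}$ is a polynomial of bidegree at most $(2,2)$
that vanishes at $p_l$ for $l\neq i$.
That is, it lies in $\Gamma(E_i+\delta)$.
The same holds for $\zeta_{i,-1}=r_1s-f_i\,\eta_{i,-1}$.

Now consider one step of (\ref{eq:rec}), starting from the index $k$.
We drop the subscripts, and mark the quantities after the step by a prime.
The symbols $a,b,R,s_0,s_1,r_0,r_1$ refer to the matrix used in the step.

Suppose $k$ is odd.
Then $L'=L+\delta+H_1-H_0$, and by induction
$\xi\in\Gamma(L)$ and $\eta,\zeta\in\Gamma(L+\delta)$.
From (\ref{eq:B}) we get
\[
\eta'=r_1s\,\xi-s_1(\zeta+a\eta),\qquad
\zeta'=r_0s\,\xi-s_0(\zeta+a\eta).
\]
Both lie in $\Gamma(L+\delta)=\Gamma(L'+H_0-H_1)$.
It follows that $(f-a)\xi'=\zeta'+g\eta'$ lies in $\Gamma(L'+H_0)$.
Since $\xi'$ is a polynomial and the line $f=a$ contains no $p_l$,
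we obtain $\xi'\in\Gamma(L')$.

Suppose $k$ is even.
Then $L'=L+H_0-H_1$, and by induction $\eta,\zeta\in\Gamma(L')$.
From (\ref{eq:B}) we get
\begin{gather*}
\xi'=s_1\zeta-s_0\eta,\qquad
(f-a)\eta'=R\xi'-s\,(r_1\zeta-r_0\eta),\\
\zeta'=s\,(r_1\zeta-r_0\eta)-a\eta'.
\end{gather*}
Thus $\xi'\in\Gamma(L')$ and $(f-a)\eta'\in\Gamma(L'+\delta+H_0)$.
If $k\ne0$, the line $f=a$ contains no $p_l$.
So $\eta'$, and then $\zeta'$, lie in $\Gamma(L'+\delta)$.

If $k=0$, then $(a,b)=p_i$ and $L'+\delta=H_0+\delta-E_i$.
It remains to show that $\eta'$ has a double point at $p_i$.
In this case
\begin{equation}\label{eq:even}
\xi'=-(s_1b+s_0)(f-a),\qquad \eta'=(r_1b+r_0)\,s-(s_1b+s_0)\,R .
\end{equation}
By (a), the polynomial $R$ restricted to $C$ has a double zero at $p_i$.
Hence $dR=c\,ds$ at $p_i$ for some constant $c$.
By (\ref{eq:sr}), $r_1b+r_0$ and $s_1b+s_0$ are the $g$-derivatives of $R$ and $s$ at $p_i$.
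So $r_1b+r_0=c\,(s_1b+s_0)$, and $d\eta'=0$ at $p_i$.
\end{proof}

Of the two points $P_{i,k-1}$ and $P_{i,k}$,
let $Q_{i,k}$ be the one whose second index is even if $k\ge0$, and odd if $k<0$.

\begin{lem}\label{lem:onC}
At a general point of a non-vertical component of $C$,
the vector $Y_{i,k}$ is a non-zero multiple of
${}^t\bigl(h-h(Q_{i,k}),\ \rho_{i,k}\bigr)$.
\end{lem}

\begin{proof}
For a point $P_{i,k}=(a,b)$, let $(a,b^*)$ be the second point of $C$ on the line $f=a$.
By (a) and (b), $s_1g+s_0=s_1(g-b^*)$ with $s_1\neq0$ and $b^*\ne b$.
Putting $s=0$ in (\ref{eq:init}) gives the claim for $k=0$ and $k=-1$.

Consider a step of (\ref{eq:rec}) from an even index.
The point $(a,b)$ of its matrix is the point $Q$ both before and after the step.
The computation leading to (\ref{eq:even}) gives, on $C$,
\[
B^\dagger\begin{pmatrix}g-b\\ f-a\end{pmatrix}
=-s_1(b-b^*)\begin{pmatrix}f-a\\ R\end{pmatrix}.
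\]
Consider next a step from an odd index $k$, and let $a^-=f(Q_{i,k})$.
The numbers $a^-$ and $a$ are $z_{i,k-1}$ and $z_{i,k+1}$ in some order, so they differ.
The point $Q$ after the step is $(a,b^*)$.
On $C$ we have
\[
B\begin{pmatrix}f-a^-\\ R\end{pmatrix}
=\frac{s_1(a^--a)\,R}{f-a}\begin{pmatrix}g-b^*\\ f-a\end{pmatrix}.
\]
In both cases the factor is non-zero at a general point, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Write $D$ as in (\ref{eq:D}).

\textit{Step 1: the order.}
The conditions $D\cdot\delta=1$ and $D^2=-1$ read
$\sum m_i=2d'+2d-1$ and $\sum m_i^2=2d'd+1$. They give
\begin{equation}\label{eq:norm}
\sum_{i=1}^8\nu_i^2=4d+4 .
\end{equation}
For fixed $i$, the number of pairs $(i,k)$ in $I(\nu)$ is the absolute value of
\begin{equation}\label{eq:count}
\lceil\nu_i/2\rceil=m_i-\lfloor d/2\rfloor .
\end{equation}
Since $\sum m_i$ is odd, the total is odd; call it $2N+1$.
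By (\ref{eq:norm}) and the Cauchy--Schwarz inequality,
\[
2N+1\le\tfrac12\sum|\nu_i|+4\le\sqrt{8d+8}+4 .
\]
All $k$ occurring in $I(\nu)$ have the parity of $d+1$.
So $Z,H,h$ are the same in every row of (\ref{eq:Delta}).

\textit{Step 2: the class.}
We claim that
\begin{equation}\label{eq:sum}
D=NZ+H-\sum_{I(\nu)}\bigl(\varepsilon_{i,k}-\lfloor|k|/2\rfloor\,\delta\bigr)
=\sum_{I(\nu)}L_{i,k}+N(Z-2H).
\end{equation}
The second equality is the definition of $L_{i,k}$.
Let $D'$ denote the middle expression.
The classes $\delta$, $H_0$ and $2E_l-H_0$ $(l=1,\dots,8)$
span $\mathrm{Pic}(X)\otimes\mathbb{Q}$,
so it suffices to intersect $D$ and $D'$ with them.

First, $D'\cdot\delta=2N+2-(2N+1)=1$.

Second, $D'\cdot(2E_l-H_0)$ equals $2\lceil\nu_l/2\rceil-1$ for odd $d$,
and $2\lceil\nu_l/2\rceil$ for even $d$.
In both cases this is $\nu_l$.

Third, $D'\cdot H_0$ equals $\sum_{I(\nu)}|k|+1$ for odd $d$,
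and $\sum_{I(\nu)}|k|-1$ for even $d$.
The contribution of a fixed $i$ to $\sum|k|$ is $(\nu_i^2-1)/4$ in the first case,
and $\nu_i^2/4$ in the second.
By (\ref{eq:norm}), $D'\cdot H_0=d$ in both cases.
This proves (\ref{eq:sum}).

\textit{Step 3: $\Delta_\nu\in\Gamma(D)$.}
By Lemma~\ref{lem:class} and (\ref{eq:sum}),
every term in the expansion of (\ref{eq:Delta}) lies in $\Gamma(D+NH)$.
The same holds if $\eta$ is replaced by $\zeta=\rho\xi-h\eta$ in the last $N$ columns.
Now $\rho$ is of degree one in $z$, with coefficients that do not depend on the row.
So for $j<N$, the column $z^j\rho\xi$ is a combination of the columns $z^j\xi$ and $z^{j+1}\xi$.
The new determinant is therefore $(-h)^N\Delta_\nu$.
Thus both $\Delta_\nu$ and $h^N\Delta_\nu$ lie in $\Gamma(D+NH)$.
This lowers the bound on the degree of $\Delta_\nu$ in $h$ by $N$,
which means that $\Delta_\nu\in\Gamma(D)$.

\textit{Step 4: $\Delta_\nu\ne0$.}
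Consider the line bundle
\[
\mathcal{M}=\mathcal{O}(NZ+H)|_C\otimes
\mathcal{O}_C\Bigl(-\sum_{I(\nu)}Q_{i,k}\Bigr).
\]
The classes $H_0$ and $H_0+\delta$ have the same degree on each component $C'$.
By (a), $P_{i,k-1}$ and $P_{i,k+1}$ therefore lie on the same component.
Hence the divisor $Q_{i,k}$ has degree $\varepsilon_{i,k}\cdot C'$ on $C'$.
By (\ref{eq:sum}), $\mathcal{M}$ has degree $D\cdot C'\geq0$ on $C'$,
and its total degree is one.
So Lemma~\ref{lem:deg1} applies to $\mathcal{M}$.

Let $y$ be the function $f$ on $C$ if the indices $k$ are even,
and $R_1/R_0$ if they are odd.
Then $y(P_{i,k-1})=y(P_{i,k})=z_{i,k}$ for all $k$ of that parity.
Take a general point $x$ of a non-vertical component, and suppose that $\Delta_\nu(x)=0$.
By Lemma~\ref{lem:onC}, a linear relation among the columns gives polynomials $\varphi,\psi$,
not both zero, with $\deg\varphi\le N$ and $\deg\psi<N$, such that
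\[
\Phi(U,V)=\varphi(U)\bigl(h(x)-V\bigr)+\psi(U)\bigl(y(x)-U\bigr)
\]
vanishes at $(z_{i,k},h(Q_{i,k}))$ for all $(i,k)\in I(\nu)$.
The polynomial $\Phi$ is non-zero, and has bidegree at most $(N,1)$.
So $\Phi(y,h)$, multiplied by $R_0^N$ in the odd case, is a section of $NZ+H$ on $C$.
It vanishes at $x$ and at the $2N+1$ distinct points $Q_{i,k}$.
It is thus a section of $\mathcal{M}$ vanishing at the general point $x$,
and by Lemma~\ref{lem:deg1} it is zero.

Fix $i$. For every $k$ of the given parity,
$\Phi(z_{i,k},V)$ then vanishes at $V=h(P_{i,k-1})$ and at $V=h(P_{i,k})$.
These two values differ.
Indeed, for even $k$ they belong to distinct points of one vertical line,
and for odd $k$ they are $z_{i,k-1}$ and $z_{i,k+1}$.
So $\Phi(z_{i,k},V)$ is identically zero for infinitely many values $z_{i,k}$.
This forces $\Phi=0$, a contradiction.

Finally, $\dim\Gamma(D)=1$ because $D$ is an irreducible curve
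of negative self-intersection. Hence $\Delta_\nu$ spans $\Gamma(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The classes $E_i$, $H_0-E_i$ and $H_1-E_i$ are exceptional curves.
So are their images under $w$, because $w$ preserves the effective classes,
the canonical class and the intersection form.
The fibre $\bar f=\bar f_i$ on $X$ is the sum of the curves $wE_i$ and $wH_0-wE_i$.
By Theorem~\ref{thm:curve}, this is the divisor of $F_i\in\Gamma(wH_0)$.
Hence $(\bar f-\bar f_i)/(\bar f-\bar f_j)$ and $F_i/F_j$ have the same divisor on $X$,
and differ by a constant factor.
Evaluating at $(f_\cc,g_\cc)$ gives (\ref{eq:mapf}).
The proof of (\ref{eq:mapg}) is the same.
\end{proof}

\begin{proof}[Proof of the Corollary]
We have $\nu(\delta)=\nu(H_0)=0$, $\nu(H_1)=-\one$ and $\nu(E_i)=-2e_i$.
Moreover $\nu(T_\alpha D)=\nu(D)+\mu$ whenever $D\cdot\delta=1$.
This gives the expressions for $F_i$ and $G_i$.
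The computation leading to (\ref{eq:norm}) gives $\sum\mu_i^2=-4\alpha^2$,
and the first bound follows from (\ref{eq:count}).

The equation $dP(A_0^{(1)})$ consists of two half steps \cite{M}.
Up to the numbering of the points, the first replaces $(H_0,H_1,E_i)$ by
$(H_0,\,H_1+4H_0-\sum E_l,\,H_0-E_i)$.
The second does the same with the two rulings interchanged.
Their composite is $T_{H_0-H_1}$.
So the $n$-th iterate has $\alpha=n(H_0-H_1)$ and $\mu=n\one$.
For this $\alpha$, (\ref{eq:onC}) replaces $t$ by $t+n\lambda$
and $u$ by $u+4nt+2n^2\lambda$, and leaves each $b_i$ unchanged.
This is the motion of the trivial solution.
By (\ref{eq:count}), the orders are at most $8\cdot\frac{|n|+1}{2}+1=4|n|+5$.
\end{proof}

\begin{rem}\label{rem:deg}
On the remaining surfaces we only have to find points satisfying (a) and (b).
Let $P$ be a smooth point of $C$ not on a vertical component.
Apply Lemma~\ref{lem:deg1} to $\mathcal{O}(H_0+\delta)|_C(-P)$.
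Up to a constant, exactly one section of $H_0+\delta$ on $C$ vanishes at $P$,
and its second zero is a smooth point.
So it is enough to find the relation between the two zeros.
The $z_{i,k}$ are then determined by (a) and (\ref{eq:rho}),
and they are finite for a general choice of $R_0,R_1$.
Below, $R$ denotes a polynomial in $\Gamma(H_0+\delta)$ that restricts to such a section,
and $c_{jk}$ its coefficient of $f^jg^k$.

An exceptional curve meets $C$ only at a smooth point.
So for singular $C$ we may take $(f_\cc,g_\cc)$ in (\ref{eq:map})
to be a singular point, as in \cite{M}.
Points at infinity are read in homogeneous coordinates.
\end{rem}

\section{$A_0^{(1)*}$-surface}\label{a0*}
Here $C$ is a nodal curve. The curve and the eight points are given by
\[
P(u)=\Bigl(ut+\frac1{ut},\ \frac ut+\frac tu\Bigr),\qquad p_i=P(b_i).
\]
Put $\lambda^2=\prod b_i$ and
\begin{equation}\label{eq:a0*}
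P_{i,2j}=P(b_i\lambda^{2j}),\quad
P_{i,2j-1}=P\Bigl(\frac1{t^2b_i\lambda^{2j}}\Bigr),\quad
z_{i,k}=b_it\lambda^k+\frac1{b_it\lambda^k}.
\end{equation}

\begin{thm}
With the data $(\ref{eq:a0*})$,
Theorems~\ref{thm:curve} and~\ref{thm:map} hold on the $A_0^{(1)*}$-surface.
\end{thm}

\begin{proof}
The extreme terms of $R(P(u))$ are $c_{32}\,t\,u^5$ and $c_{32}\,t^{-1}u^{-5}$,
so its ten roots have product $t^{-2}$.
The two roots other than the $b_i$ therefore satisfy $uu'=(t\lambda)^{-2}$.
We can then choose $R_1/R_0=ut\lambda+(ut\lambda)^{-1}$ on $C$, which gives (a).
Condition (b) holds for generic parameters.
\end{proof}

\section{$A_0^{(1)**}$-surface}
Here $C$ is a cuspidal curve, and
\[
P(u)=\bigl((u+t)^2,\ (u-t)^2\bigr),\qquad p_i=P(b_i),\qquad
\lambda=\frac12\sum b_i .
\]

\begin{thm}
With the points $(\ref{eq:chain})$ and $z_{i,k}=(b_i+t+k\lambda)^2$,
Theorems~\ref{thm:curve} and~\ref{thm:map} hold on the $A_0^{(1)**}$-surface.
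\end{thm}

\begin{proof}
We have $R(P(u))=c_{32}(u^{10}+2tu^9+\cdots)$.
So the two roots other than the $b_i$ satisfy $u+u'=-2t-2\lambda$.
We can choose $R_1/R_0=(u+t+\lambda)^2$ on $C$, and (a) and (b) follow as before.
\end{proof}

\section{$A_1^{(1)}$-surface}
The curve $C$ has the two components $C^+\colon fg=t^2$ and $C^-\colon fg=1$.
The points are
\[
p_i=(b_it,\ t/b_i)\quad(i=1,\dots,4),\qquad
p_i=(b_i,\ 1/b_i)\quad(i=5,\dots,8).
\]
Write $C^\pm(x)$ for the point of $C^\pm$ with $f=x$, and put
\begin{equation}\label{eq:kappa}
\kappa=\frac{b_1b_2b_3b_4}{b_5b_6b_7b_8}.
\end{equation}
For $p_i\in C^\pm$ we define
\begin{equation}\label{eq:a1}
P_{i,2j}=C^\pm(\kappa^{\pm j}f_i),\qquad
P_{i,2j-1}=C^\mp(\kappa^{\pm j}f_i).
\end{equation}

\begin{thm}
With the points $(\ref{eq:a1})$,
Theorems~\ref{thm:curve} and~\ref{thm:map} hold on the $A_1^{(1)}$-surface.
\end{thm}

\begin{proof}
Let $C^+(x_+)$ and $C^-(x_-)$ be the two zeros of the section defined by $R$.
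Taking the product of the five roots of $R$ on each component, we get
\[
x_+\,t^4b_1b_2b_3b_4=-t^4c_{02}/c_{30},\qquad
x_-\,b_5b_6b_7b_8=-c_{02}/c_{30}.
\]
So $x_-=\kappa x_+$, which gives (a).
Condition (b) holds for generic parameters.
\end{proof}

\section{$A_1^{(1)*}$-surface}
The components of $C$ are $C^+\colon f+g=2t$ and $C^-\colon f+g=0$, and
\[
p_i=(b_i+t,\ t-b_i)\quad(i=1,\dots,4),\qquad
p_i=(b_i,\ -b_i)\quad(i=5,\dots,8).
\]
Put $\kappa=(b_1+\dots+b_4)-(b_5+\dots+b_8)$. For $p_i\in C^\pm$ we define
\begin{equation}\label{eq:a1*}
P_{i,2j}=C^\pm(f_i\pm j\kappa),\qquad
P_{i,2j-1}=C^\mp(f_i\pm j\kappa).
\end{equation}

\begin{thm}
With the points $(\ref{eq:a1*})$,
Theorems~\ref{thm:curve} and~\ref{thm:map} hold on the $A_1^{(1)*}$-surface.
\end{thm}

\begin{proof}
The five roots of $R(x,c-x)$ have sum $2c+(c_{31}-c_{22})/c_{32}$.
Comparing $c=2t$ with $c=0$ gives $x_-=x_++\kappa$.
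Conditions (a) and (b) follow as before.
\end{proof}

\section{$A_2^{(1)}$-surface}
The curve $C$ consists of $C^+\colon g=\infty$, $C^-\colon fg=1$,
and the vertical line $f=\infty$. The points are
\[
p_i=
\begin{cases}
(b_it,\ \infty)&(i=1,2),\\
(\infty,\ t/b_i)&(i=3,4),\\
(b_i,\ 1/b_i)&(i=5,\dots,8).
\end{cases}
\]
For $p_i\in C^\pm$ we define $P_{i,k}$ by (\ref{eq:kappa}) and (\ref{eq:a1}).
In this section and the next, the determinants are formed
after a fractional linear change of $f$ and of $g$
that makes all the points $p_l$ and $P_{i,k}$ finite.

\begin{thm}\label{thm:a2}
On the $A_2^{(1)}$-surface,
Theorem~\ref{thm:curve} holds for every exceptional curve with $D\cdot E_3=D\cdot E_4$.
Theorem~\ref{thm:map} holds for $i,j\in\{5,\dots,8\}$ and every Cremona isometry
with $w(E_3-E_4)=\pm(E_3-E_4)$.
This includes all iterates of the equation $dP(A_2^{(1)})$ of \textup{\cite{M}}.
\end{thm}

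\begin{proof}
The products of the roots of $R$ on the three components give
\[
x_+b_1b_2t^2=-\frac{c_{02}}{c_{32}},\qquad
x_-b_5b_6b_7b_8=-\frac{c_{02}}{c_{30}},\qquad
\frac{t^2}{b_3b_4}=\frac{c_{30}}{c_{32}}.
\]
So $x_-=\kappa x_+$, and (a) and (b) hold.

The vertical component has class $H_0-E_3-E_4$,
and an exceptional curve meets it with intersection number $0$ or $1$.
If $m_3=m_4$, it follows that $m_3=m_4=\lfloor d/2\rfloor$.
By (\ref{eq:count}), the indices $3$ and $4$ do not occur in $I(\nu)$.
So the proof of Theorem~\ref{thm:curve} applies.

For $i\geq5$, the classes $E_i$, $H_0-E_i$ and $H_1-E_i$
are exceptional curves orthogonal to $E_3-E_4$.
So are their images under $w$, and the proof of Theorem~\ref{thm:map} applies.
Finally, $dP(A_2^{(1)})$ is unchanged when $p_3$ and $p_4$ are interchanged.
Its isometry therefore commutes with the reflection in $E_3-E_4$,
and so preserves this root up to sign.
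\end{proof}

\section{$A_3^{(1)}$-surface}\label{a3}
The curve $C$ consists of $C^+\colon g=\infty$, $C^-\colon g=0$,
and the vertical lines $f=\infty$ and $f=0$. The points are
\[
p_i=
\begin{cases}
(b_i,\ \infty)&(i=1,2),\\
(\infty,\ 1/b_i)&(i=3,4),\\
(b_it,\ 0)&(i=5,6),\\
(0,\ t/b_i)&(i=7,8).
\end{cases}
\]
For $p_i\in C^\pm$ we again use (\ref{eq:kappa}) and (\ref{eq:a1}).

\begin{thm}
On the $A_3^{(1)}$-surface,
Theorem~\ref{thm:curve} holds for every exceptional curve
orthogonal to $E_3-E_4$ and $E_7-E_8$.
Let $w$ be a Cremona isometry preserving each of
$E_1-E_2$, $E_3-E_4$, $E_5-E_6$, $E_7-E_8$ up to sign.
Then $(\ref{eq:mapf})$ holds for $i,j\in\{1,2,5,6\}$.
The same construction with $f$ and $g$ interchanged gives $\bar g$,
for $i,j\in\{3,4,7,8\}$.
This includes all iterates of $dP(A_3^{(1)})$,
the $q$-$\mathrm{P}_{\mathrm{VI}}$ equation of \textup{\cite{JS}}.
\end{thm}

\begin{proof}
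The products of the roots of $R$ on the four lines give
\[
x_+b_1b_2=-\frac{c_{02}}{c_{32}},\quad
x_-b_5b_6t^2=-\frac{c_{00}}{c_{30}},\quad
\frac1{b_3b_4}=\frac{c_{30}}{c_{32}},\quad
\frac{t^2}{b_7b_8}=\frac{c_{00}}{c_{02}}.
\]
So $x_-=\kappa x_+$, and (a) and (b) hold.
The rest is the proof of Theorem~\ref{thm:a2}, applied to both vertical components.
Interchanging $f$ and $g$ gives a configuration of the same form.
The equation is symmetric in each of the four pairs of points,
so its isometry satisfies the hypothesis.
\end{proof}

\section{Discussion}
We have expressed every time evolution on the surfaces with symmetry
$E_8^{(1)}$ or $E_7^{(1)}$ by determinants whose order is linear
in the length of the translation.
The dependence on the initial values is carried entirely
by the linear recurrence (\ref{eq:rec}).

Two questions are not settled here.
The first concerns the remaining directions on the $A_2^{(1)}$- and $A_3^{(1)}$-surfaces,
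and the surfaces that require infinitely near points.
There the numbers $z_{i,k}$ coalesce.
We expect a confluent form of (\ref{eq:Delta}),
similar to the block Toeplitz determinants of \cite{IMT}.
The second concerns normalization.
Each $\Delta_\nu$ agrees with the polynomial part of a lattice $\tau$ function
up to a factor depending only on the parameters.
These factors cancel in (\ref{eq:map}),
but they would be needed to write the bilinear equations
directly as identities between our determinants.

\end{document}
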